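\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\def\O{{\mathcal{O}}}
\def\m{{\mathfrak{m}}}
\def\C{\mathbb{C}}
\def\F{\mathbb{F}}
\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\X{{\mathcal{X}}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}
\DeclareMathOperator{\dlog}{dlog}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title{Iterated extensions that contain every $p$-extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi$ be a power series or rational function over a $p$-adic field $K$. We ask whether the iterated preimages of a single point under $\phi$ can generate the maximal pro-$p$ extension of $K$, and prove that they often do. For instance, when $p$ is odd, the roots of positive valuation of the iterates of $px+x^p+x^{2p}$ generate exactly the maximal pro-$p$ extension of $\Q_p(\zeta_p)$. The analogous statement holds for a proportion at least $(1-1/p)^2$ of a natural class of series containing the Lubin--Tate series. We obtain in this way explicit generators for the maximal pro-$p$ extension of every $p$-adic field containing $\zeta_p$, and hence for $\overline{\Q}_p$. We also find open sets of rational functions over $\Q_p$ all of whose non-exceptional iterated extensions contain every $p$-extension of $\Q_p(\zeta_p)$, and post-critically finite polynomials whose iterated extensions do so while having an arithmetically profinite branch.
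\end{abstract}

\maketitle

\section{Introduction}

An arboreal Galois representation records the action of an absolute Galois group on the tree of iterated preimages of a point. Over a number field, the main problem is to show that its image is open in the automorphism group of the tree. Over a $p$-adic field this cannot happen, because the Galois group is finitely generated, and work has concentrated on ramification. Anderson, Hamblen, Poonen, and Walton \cite{AHPW} treat unicritical polynomials, Cais, Davis, and Lubin \cite{CDL} and Sing \cite{Sing} describe higher ramification along a single branch of the tree, and Barcau and Pa\c{s}ol \cite{BP} prove that the ramified branches of a monic integral polynomial with inseparable reduction are deeply ramified. These results say little about the kernel of the representation, that is, about which algebraic numbers the preimages generate.

This paper concerns the kernel. For a rational function $\phi \in K(x)$ and a point $b$, let $\phi^{-\infty}(b)$ be the set of solutions of $\phi^n(x)=b$ for all $n \geq 0$, where $\phi^n$ denotes the $n$th iterate. Hamblen and Jones \cite[Question 1.1]{HJ} ask when a finite extension of $K(\phi^{-\infty}(b))$ contains all $m$-power roots of unity, and they suggest asking the same about other special points, such as torsion points of elliptic curves. We ask for much more. Write $K(p)$ for the maximal pro-$p$ extension of $K$, and $\zeta_p$ for a primitive $p$th root of unity.

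\begin{question} \label{mainquest}
Let $K$ be a finite extension of $\Q_p$. Can the iterated preimages of one point under one map generate a field containing $K(p)$?
\end{question}

Our main result is that they can, and that for large $p$ this is the usual behavior in the setting closest to Lubin--Tate theory. Let $v_p$ be the valuation on $\overline{\Q}_p$ with $v_p(p)=1$, let $\m$ be the set of elements of positive valuation, and let a bar denote reduction modulo $p$. For a power series $\phi$ with integral coefficients and $\phi(0)=0$, put
$$
\Lambda(\phi,b) = \{\alpha \in \m : \phi^n(\alpha) = b \text{ for some } n \geq 0\}.
$$
Let $\X$ be the set of $\phi \in x\Z_p[[x]]$ such that
\begin{equation} \label{class}
v_p(\phi'(0)) = 1 \qquad \text{and} \qquad \overline{\phi}(x) = g(x^p) \text{ for a series $g$ with } g'(0) \neq 0.
\end{equation}
This is an open subset of the compact additive group of series in $x\Z_p[[x]]$ with inseparable reduction, and we measure proportions in it by Haar measure. The roots in $\m$ of $\phi \in \X$ generate a totally ramified extension $K_\phi$ of $\Q_p$ of degree $p-1$. The case $g(x)=x$ is that of Lubin and Tate \cite{LT}, and then $\Q_p(\Lambda(\phi,0))$ is abelian over $\Q_p$.

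\begin{theorem} \label{main}
The equality
$$
\Q_p(\Lambda(\phi,0)) = K_\phi(p)
$$
holds
\begin{enumerate}
\item for every $\phi \in \X$ with $g = x + c_2x^2 + c_3x^3 + \cdots$, where $c_2 \neq 0$ and $c_3 \neq c_2^2$ if $p$ is odd, and $c_2 = 0$ and $c_3 \neq 0$ if $p=2$;
\item for a proportion at least $(1-1/p)^2$ of all $\phi \in \X$.
\end{enumerate}
In particular it holds, with $K_\phi = \Q_p(\zeta_p)$, for the polynomial
\begin{equation} \label{trinomial}
\phi_0(x) = \begin{cases} px + x^p + x^{2p} & \text{if $p$ is odd,} \\ 2x + x^2 + x^6 & \text{if $p = 2$.} \end{cases}
\end{equation}
\end{theorem}

Thus every number obtainable from $\Q_2$ by field operations and repeated square roots lies in the splitting field of some iterate of $2x+x^2+x^6$. The Galois group in Theorem \ref{main} is a Demushkin group of rank $p+1$ if $\zeta_p \in K_\phi$, and a free pro-$p$ group of rank $p$ otherwise \cite[Section VII.5]{NSW}. The construction extends to other ground fields.

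\begin{theorem} \label{mainall}
Let $k$ be a finite field of characteristic $p$, with ring of Witt vectors $W$. There is an explicit polynomial $\phi_k \in W[x]$ of degree at most $3p$ such that
$$
K(\Lambda(\phi_k,b)) = K(p)
$$
for every finite extension $K$ of $\Q_p(\zeta_p)$ with residue field $k$ and every uniformizer $b$ of $K$. Consequently every finite extension of $\Q_p$ lies in the splitting field over $W[1/p]$ of $(\phi_k^n(x))^{\#k-1} + p$, for some $k$ and $n$.
\end{theorem}

See \eqref{phik} for the polynomial $\phi_k$. The roots of iterates of a general non-invertible $p$-adic series were first studied systematically by Lubin \cite{Lubin}. To our knowledge, the fields they generate have been identified before only when a formal group is present. For instance, Berger \cite{Berger} shows that if a single branch of preimages of a uniformizer under a polynomial lift of Frobenius generates a Galois extension, then that extension is abelian and comes from a relative Lubin--Tate group. Non-abelian extensions of Lubin--Tate theory have been developed by Koch and de Shalit \cite{KdS} and Laubie \cite{Laubie}, who apply the abelian construction anew over infinitely many intermediate fields. Theorem \ref{mainall} reaches all of $K(p)$ with one polynomial and one basepoint.

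We next return to rational functions. In \cite[Theorem 1.2]{HJ}, roots of unity are found in the iterated extensions of Chebyshev polynomials, flexible Latt\`es maps, and functions of $x^m$ for which $0$ and $\infty$ are periodic. All of these maps satisfy algebraic relations among their critical orbits. Over $\Q_p$ no such relation is needed. Call $b$ \emph{exceptional} if $\phi^{-\infty}(b)$ is finite.

\begin{theorem} \label{mainopen}
For every $d > \deg \phi_0$ there is a non-empty $p$-adically open set of rational functions $\phi \in \Q_p(x)$ of degree $d$ with the following property. For every non-exceptional $b \in \mathbb{P}^1(\Q_p)$, the field $\Q_p(\phi^{-\infty}(b))$ contains the maximal pro-$p$ extension of $\Q_p(\zeta_p)$. So does the field generated by the periodic points of $\phi$.
\end{theorem}

These fields contain all $p$-power roots of unity. They also contain the $p$-power torsion of every abelian variety over $\Q_p(\zeta_p)$ with rational $p$-torsion.

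Our final result is about post-critically finite (PCF) maps. Write $G_K$ for the absolute Galois group of $K$ and $G_K^u$ for its ramification groups in the upper numbering. An infinite totally wildly ramified extension $L/K$ is \emph{arithmetically profinite} (APF) if $G_K^uG_L$ is open in $G_K$ for all $u$. Following \cite{HJ}, we call $K(\phi^{-\infty}(b))$ \emph{branch-APF} if some sequence of successive preimages of $b$ generates an APF extension of $K$. By analogy with Sen's theorem \cite{Sen}, Hamblen and Jones conjecture that PCF maps of degree divisible by $p$ give branch-APF extensions, and they ask whether the full extension can be APF. We do not settle either problem. We show that a PCF map can have an APF branch while the analogue of Sen's theorem for the full extension fails even on wild inertia.

\begin{theorem} \label{mainpcf}
Let $p$ be odd and $K = \Q_p(\zeta_p)$. There are integers $m \geq 2$ and $b$ such that, for the PCF polynomial $\phi(x) = (1-x^p)^m$, the field $K(\phi^{-\infty}(b))$ is branch-APF over $K$ and contains $K(p)$. For every $u > 1$, the group $\Gal(K(\phi^{-\infty}(b))/K)^u$ has infinite index in the wild inertia group. When $p = 3$ we may take $m = 5$ and $b = 32$.
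\end{theorem}

The proofs begin with an observation that also underlies \cite[Theorem 2.1]{HJ}: multiplying conjugate preimages produces radicals of elements lower in the tower. Each step $L_{n+1}/L_n$ of a branch is a Kummer extension, and the Galois closure contains a $p$th root of the norm to $L_n$ of every later Kummer generator. As in the theories of the field of norms \cite{Wintenberger} and of Coleman power series \cite{Coleman}, we compute these norms in characteristic $p$. They form the orbit of one series under composition with $g^{-1}$, and for most $g$ this orbit nearly generates the unit group modulo $p$th powers. So far one has only found elementary abelian extensions of the fields $L_n$. The main new step is a group-theoretic argument that passes from these to all of $K(p)$. The outcome resembles the theorem of Anderson and Ihara \cite{AI} that iterated radicals and cross-ratios generate the field cut out by the pro-$p$ fundamental group of $\mathbb{P}^1 \setminus \{0,1,\infty\}$.

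The method gives nothing when $g$ has finite order, as happens for polynomials of degree $p$. We do not know the answer to the following.

\begin{question}
Does the equality in Theorem \ref{main} hold for almost all $\phi \in \X$? Do the roots of the iterates of $x^2+1$ generate $\Q_2(2)$?
\end{question}

The paper is arranged as follows. Section \ref{groups} contains the group theory, and Section \ref{towers} applies it to towers of Kummer extensions. We prove Theorems \ref{main} and \ref{mainall} in Section \ref{series}, and Theorems \ref{mainopen} and \ref{mainpcf} in Section \ref{rational}.

\section{Results on pro-$p$ groups} \label{groups}

In this section we give a criterion for a free pro-$p$ group to act faithfully on the cosets of a chain of open subgroups. The standard facts about cohomology that we use can be found in \cite[Chapters I and III]{NSW}.

By a \emph{system} we mean a sequence $(A_n)_{n \geq 0}$ of abelian groups with homomorphisms $r : A_n \to A_{n+1}$ and $c : A_{n+1} \to A_n$. A sequence of subgroups $E_n \subseteq A_n$ is \emph{saturated} if for all $n$ we have
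\begin{equation} \label{sat}
c(E_{n+1}) \subseteq E_n \qquad \text{and} \qquad r^{-1}(E_{n+1}) = E_n.
\end{equation}
In particular $E_n$ contains the kernel of $r$. An intersection of saturated sequences is saturated, and so is the inverse image of a saturated sequence under a morphism of systems. We call the system \emph{minimal} if its only saturated sequence is $(A_n)$ itself.

\begin{theorem} \label{faithful}
Let $G$ be a free pro-$p$ group, and let $G = H_0 \supseteq H_1 \supseteq \cdots$ be open subgroups. Suppose that the groups $H^1(H_n,\F_p)$, with restriction and corestriction, form a minimal system. Then no non-trivial normal subgroup of $G$ is contained in every $H_n$.
\end{theorem}

\begin{proof}
Let $F$ be the space of locally constant functions $G \to \F_p$, with $G$ acting by $(sf)(x) = f(xs)$. Let $F_n = F^{H_n}$, the space of functions on $G/H_n$, and let $C \subseteq F$ be the $G$-submodule generated by all the $F_n$. A normal subgroup contained in every $H_n$ acts trivially on $C$. Since $G$ acts faithfully on $F$, it is enough to prove that $C = F$.

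We first show that $H^1(G,C)=0$. An element $f \in F_n$ lies in $H^0(H_n,C)$, so we may define
$$
E_n = \{\chi \in H^1(H_n,\F_p) : \cor_{H_n}^G(\chi \cup f) = 0 \text{ in } H^1(G,C) \text{ for all } f \in F_n\}.
$$
We claim that $(E_n)$ is saturated. Let $\res$ and $\cor$ without indices refer to $H_{n+1} \subseteq H_n$. For $\chi' \in H^1(H_{n+1},\F_p)$ and $f \in F_n \subseteq F_{n+1}$, the projection formula gives
$$
\cor_{H_n}^G(\cor \chi' \cup f) = \cor_{H_{n+1}}^G(\chi' \cup f),
$$
whence $\cor E_{n+1} \subseteq E_n$. For $\chi \in H^1(H_n,\F_p)$ and $f' \in F_{n+1}$, it gives
$$
\cor_{H_{n+1}}^G(\res \chi \cup f') = \cor_{H_n}^G(\chi \cup \cor f').
$$
The map $\cor : F_{n+1} \to F_n$ sums a function over the fibers of $G/H_{n+1} \to G/H_n$, so it is surjective. Hence $\res \chi \in E_{n+1}$ if and only if $\chi \in E_n$. This proves the claim, and minimality gives $E_n = H^1(H_n,\F_p)$ for all $n$.

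Each $f \in F_n$ defines a $G$-map $\F_p[G/H_n] \to C$ taking the coset $H_n$ to $f$. By Shapiro's lemma, the image of the induced map on $H^1(G,-)$ consists of the classes $\cor_{H_n}^G(\chi \cup f)$, and we have just seen that these vanish. The sum of all these maps is a surjection
$$
\bigoplus_{n \geq 0} \ \bigoplus_{f \in F_n} \F_p[G/H_n] \longrightarrow C.
$$
Because $G$ has cohomological dimension at most one, the induced map on $H^1(G,-)$ is also surjective. Therefore $H^1(G,C) = 0$.

It follows that $F^G \to (F/C)^G$ is surjective. But $F^G = F_0 \subseteq C$, so $(F/C)^G = 0$. A pro-$p$ group has a non-zero fixed vector in every non-zero discrete $\F_p$-representation. Hence $C = F$.
\end{proof}

The Galois group of $K(p)/K$ need not be free, so we will apply Theorem \ref{faithful} over an infinite unramified extension of $K$. The next lemma lets us check minimality over $K$ nonetheless.

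\begin{lemma} \label{ascent}
Let $(A_n) \to (A'_n)$ be a morphism of systems. Suppose that $(A_n')$ has an endomorphism $\tau$ which on each $A_n'$ is surjective and locally nilpotent, with kernel equal to the image of $A_n$. If $(A_n)$ is minimal, then so is $(A'_n)$.
\end{lemma}

\begin{proof}
Let $(E_n)$ be the smallest saturated sequence in $(A'_n)$. Its inverse image in $(A_n)$ is saturated, so $E_n$ contains the kernel of $\tau$.

We claim that $(\tau E_n)$ is saturated. It is clearly stable under $r$ and $c$. Suppose that $y \in A'_n$ satisfies $r(y) = \tau z$ with $z \in E_{n+1}$, and write $y = \tau y'$. Then $r(y') - z$ is killed by $\tau$, so it lies in $E_{n+1}$. Thus $r(y') \in E_{n+1}$, which gives $y' \in E_n$ and $y \in \tau E_n$. This proves the claim, and so $E_n \subseteq \tau E_n$.

We now show by induction on $j$ that $E_n$ contains every $y \in A_n'$ with $\tau^j y = 0$. By induction $\tau y \in E_n$, so $\tau y = \tau y'$ for some $y' \in E_n$. Then $y - y' \in \ker \tau \subseteq E_n$, and hence $y \in E_n$.
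\end{proof}

\section{Galois closures of Kummer towers} \label{towers}

Throughout this section $K$ is a finite extension of $\Q_p$ with uniformizer $\pi$ and absolute ramification index $e$, and we assume that $K(\zeta_p)/K$ is unramified. Let $\Delta$ be the Galois group of this extension, and $\kappa : \Delta \to \F_p^\times$ the cyclotomic character. For a field $K \subseteq L \subseteq K(p)$ we put $\widetilde{L} = L(\zeta_p)$, so that $\Gal(\widetilde{L}/L) = \Delta$. The case $\Delta = 1$ suffices for Theorems \ref{mainall}--\ref{mainpcf}.

Kummer theory identifies $H^1(L,\F_p)$ with the $\kappa$-eigenspace of $\widetilde{L}^\times/\widetilde{L}^{\times p}$. Under this identification restriction is induced by inclusion, and corestriction by the norm. Let $U(L) \subseteq H^1(L,\F_p)$ be the subgroup of classes of units.

A \emph{Kummer tower} is a sequence $K = L_0 \subset L_1 \subset \cdots$ of cyclic extensions of degree $p$ such that
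$$
\widetilde{L}_{n+1} = \widetilde{L}_n(\gamma_n^{1/p}), \qquad \text{where $\gamma_n - 1$ is a uniformizer of $\widetilde{L}_n$.}
$$
The class of $\gamma_n$ then lies in $U(L_n)$. Write $N_{m/n}$ for the norm from $\widetilde{L}_m$ to $\widetilde{L}_n$. Let $S_n \subseteq U(L_n)$ be the subgroup generated by the classes of $N_{m/n}(\gamma_m)$ for $m \geq n$, and let $T_n \subseteq U(L_n)$ be the subgroup of classes represented by units congruent to $1$ modulo $\pi$.

\begin{theorem} \label{closure}
Let $(L_n)$ be a Kummer tower. Then $\bigcup L_n$ is APF over $K$. If the indices $[U(L_n) : S_nT_n]$ are bounded, then the Galois closure of $\bigcup L_n$ over $K$ is $K(p)$.
\end{theorem}

We begin with two congruences. The element $\gamma_n^{1/p} - 1$ is a root of the Eisenstein polynomial $(1+x)^p - \gamma_n$. So $L_{n+1}/L_n$ is totally ramified, and $\gamma_n^{1/p}$ generates the integers of $\widetilde{L}_{n+1}$ over those of $\widetilde{L}_n$. Hence $\Gal(\widetilde{L}_{n+1}/\widetilde{L}_n)$ acts trivially on integers modulo $\zeta_p - 1$, and so modulo $\pi$. Every integer $y$ of $\widetilde{L}_{n+1}$ therefore has trace divisible by $\pi$, and for $i \geq 1$ we get
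\begin{equation} \label{norms}
N_{n+1/n}(y) \equiv y^p \pmod{\pi}, \qquad N_{n+1/n}(1 + \pi^i y) \equiv 1 \pmod{\pi^{i+1}}.
\end{equation}

\begin{lemma} \label{unitsminimal}
If the indices $[U(L_n) : S_nT_n]$ are bounded, then the system $(U(L_n))$ is minimal.
\end{lemma}

\begin{proof}
Let $B$ bound the indices, let $(E_n)$ be a saturated sequence, and put $V_n = U(L_n)/E_n$. Since $\gamma_m$ becomes a $p$th power at level $m+1$, its class lies in $E_m$. Hence $S_n \subseteq E_n$.

Let $(\, , \,)_n$ be the Hilbert symbol of order $p$ on $\widetilde{L}_n$; see \cite[Chapter XIV]{Serre} for its properties. An element whose norm is a unit is itself a unit, and norms commute with projection to the $\kappa$-eigenspace. Thus
\begin{equation} \label{normgroup}
N_{n+1/n}\,U(L_{n+1}) = \{y \in U(L_n) : (y,\gamma_n)_n = 1\},
\end{equation}
and this subgroup has index at most $p$.

We first bound the order of $V_n$. A unit congruent to $1$ modulo $\pi^{2e+1}$ is a $p$th power, so \eqref{norms} shows that $N_{n+2e/n}$ kills $T_{n+2e}$. It also maps $S_{n+2e}$ into $E_n$. Therefore the norm map $U(L_{n+2e}) \to V_n$ has image of order at most $B$, and by \eqref{normgroup} its cokernel has order at most $p^{2e}$. So $\#V_n \leq Bp^{2e}$.

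By \eqref{sat}, restriction induces injections $V_n \to V_{n+1}$. Since the orders are bounded, these are bijections for all $n \geq n_0$, say. Restriction followed by the norm is the $p$th power map, which is trivial. Hence the norm $V_{n+1} \to V_n$ is trivial for $n \geq n_0$, that is, $E_n$ contains the group \eqref{normgroup}.

Suppose that some $V_n$ is non-trivial. Then for all $n \geq n_0$ the group $E_n$ equals \eqref{normgroup} and has index $p$ in $U(L_n)$. For $y \in U(L_n)$ and $\delta \in \Delta$ we have
$$
(y,\gamma_n)_n^{\kappa(\delta)} = (\delta y, \delta\gamma_n)_n = (y,\gamma_n)_n^{\kappa(\delta)^2}.
$$
As the symbol is non-trivial for some $y$, this forces $\Delta = 1$. Thus $E_n$ has codimension two in $L_n^\times/L_n^{\times p}$. If $y \in E_n$ and $m \geq n \geq n_0$, then $y$ restricts to an element of $E_m$, and so
$$
(y, N_{m/n}(\gamma_m))_n = (y,\gamma_m)_m = 1.
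$$
So $S_n$ is orthogonal to $E_n$. The Hilbert symbol is non-degenerate, whence $\#S_n \leq p^2$ and $[U(L_n) : T_n] \leq Bp^2$. But $U(L_n)/T_n$ is the group of units of $\O_{L_n}/\pi \cong k[x]/(x^{p^n})$ modulo $p$th powers, where $k$ is the residue field of $K$. Its order tends to infinity with $n$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closure}]
Using the uniformizer $\gamma_n^{1/p}-1$, we find that $L_{n+1}/L_n$ has ramification break $ep^{n+1}/(p-1) - 1$. These breaks increase with $n$, and composing Herbrand functions shows that the upper breaks of $\bigcup L_n$ over $K$ are $ep/(p-1) - 1 + ne$ for $n \geq 0$. They tend to infinity, so the extension is APF (cf.\ \cite[Section 1.4]{Wintenberger}).

Now assume that the indices are bounded. Let $K'$ be the unramified $\Z_p$-extension of $K$, let $\Gamma = \Gal(K'/K)$, and put $L_n' = L_nK'$. We identify $\Gamma$ with $\Gal(\widetilde{L}_n'/\widetilde{L}_n)$. Let $\tau = s - 1$, where $s$ is a topological generator of $\Gamma$. Then $\tau$ is an endomorphism of the system $(U(L_n'))$, and it is locally nilpotent because $\Gamma$ is pro-$p$.

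Let $R$ be the group of units of $\widetilde{L}_n'$. We have $H^i(\Gamma,R) = 0$ for $i \geq 1$, since the extension is unramified \cite[Section VII.1]{NSW}, and $H^i(\Gamma,\boldsymbol\mu_p) = 0$ for $i \geq 2$. Hence $H^i(\Gamma,R^p) = 0$ for $i \geq 1$. It follows that $R^\Gamma$ surjects onto $(R/R^p)^\Gamma$ and that $H^1(\Gamma,R/R^p)$, which is the cokernel of $\tau$ on $R/R^p$, vanishes. Taking $\kappa$-eigenspaces, we see that $\tau$ is surjective on $U(L_n')$ and that its kernel is the image of $U(L_n)$. By Lemmas \ref{unitsminimal} and \ref{ascent}, the system $(U(L_n'))$ is minimal.

A saturated sequence in $(H^1(L_n',\F_p))$ therefore contains $(U(L_n'))$. Since $L'_{n+1}/L'_n$ has ramification index $p$, restriction maps all of $H^1(L_n',\F_p)$ into $U(L'_{n+1})$. By \eqref{sat}, the system $(H^1(L_n',\F_p))$ is minimal as well.

The field $K'$ has $p$-cohomological dimension at most one \cite[Section VII.1]{NSW}, so $G = \Gal(K(p)/K')$ is a free pro-$p$ group. Put $H_n = \Gal(K(p)/L_n')$, and note that $H^1(H_n,\F_p) = H^1(L_n',\F_p)$. Let $M \subseteq K(p)$ be the Galois closure of $\bigcup L_n$, and let $Z = \Gal(K(p)/M)$. Theorem \ref{faithful} gives $Z \cap G = 1$. Because $Z$ is normal and $G$ contains the commutator subgroup of $\Gal(K(p)/K)$, the subgroup $Z$ is central.

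Finally, let $L \subseteq K(p)$ be a finite Galois extension of $K$. Local reciprocity embeds the principal units of $L$ in $\Gal(K(p)/L)^{\mathrm{ab}}$, and carries the Galois action to conjugation. So $Z$ fixes the principal units of $L$, and hence fixes $L$. As $L$ was arbitrary, $Z = 1$.
\end{proof}

\section{Power series whose iterates generate $K(p)$} \label{series}

In this section we prove Theorems \ref{main} and \ref{mainall}. In Subsection \ref{criterionsec} we turn the hypothesis of Theorem \ref{closure} into a statement about differential forms in characteristic $p$, and in Subsection \ref{verify} we verify that statement.

Let $k$ be a field with $p^f$ elements, let $W$ be its ring of Witt vectors, and let $\sigma$ be the $p$-power Frobenius, acting on series through their coefficients. Fix $\phi \in xW[[x]]$ satisfying \eqref{class}, now with $g \in k[[x]]$. The Weierstrass polynomial of $\phi(x)/x$ is Eisenstein of degree $p-1$. Any one of its roots generates a totally ramified extension $K_\phi$ of $W[1/p]$, which is Galois because $W$ contains the $(p-1)$st roots of unity.

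\subsection{A criterion in characteristic $p$} \label{criterionsec}

Choose $\eta \in \overline{k}^\times$ with
$$
\eta^{p-1} \equiv g'(0)\, p/\phi'(0) \pmod p.
$$
Let $\widetilde{k} = k(\eta)$, with Witt vectors $\widetilde{W}$. The group $\Delta = \Gal(\widetilde{k}/k)$ acts on $\eta$ through a character $\kappa : \Delta \to \F_p^\times$, and the $\kappa$-eigenspace of $\widetilde{k}$ is $\eta k$. We also write $\eta$ and $\kappa$ for their Teichm\"uller lifts. We will see that $\Delta$ and $\kappa$ agree with those of Section \ref{towers}.

\begin{lemma} \label{kummer}
There are $u, v \in 1 + x\widetilde{W}[[x]]$ such that
\begin{equation} \label{uv}
u \circ \phi = v^p, \qquad v'(0) \equiv \eta \pmod p, \qquad u^\delta = u^{\kappa(\delta)} \text{ for all } \delta \in \Delta.
\end{equation}
Here $u^\delta$ is obtained by applying $\delta$ to the coefficients, while $v^p$ and $u^{\kappa(\delta)}$ are powers.
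\end{lemma}

\begin{proof}
Choose a lift $h \in xW[[x]]$ of $g$ with $h'(0) = \eta^{p-1}\phi'(0)/p$, and put $\psi = h^{-1} \circ \phi$. Then $\overline{\psi} = x^p$ and $\psi'(0) = p\eta^{1-p}$. By the argument of Lubin and Tate, in the relative form of \cite{deShalit}, there is a unique $v = 1 + \eta x + \cdots \in \widetilde{W}[[x]]$ with
\begin{equation} \label{lt}
v^\sigma \circ \psi = v^p.
\end{equation}
Indeed, the equation holds modulo $x^2$, and it holds modulo $p$ for every $v$. If the difference of the two sides is $\epsilon x^n + \cdots$ with $n \geq 2$, then $p \mid \epsilon$. Adding $tx^n$ to $v$ removes this term exactly when $t = \epsilon/p + \sigma(t)\psi'(0)^n/p$, and this equation has a unique solution by the contraction principle.

The same argument shows that any solution of \eqref{lt} in $1+x\widetilde{W}[[x]]$ is determined by its linear coefficient. Both $v^\delta$ and $v^{\kappa(\delta)}$ are solutions with linear coefficient $\kappa(\delta)\eta$, so they are equal. Now take $u = v^\sigma \circ h^{-1}$.
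\end{proof}

Fix any $u$ and $v$ satisfying \eqref{uv}. Differentiating gives $(u' \circ \phi)\,\phi' = pv^{p-1}v'$. Thus $u'(0) \equiv \eta^p/g'(0)$ is a unit, and
\begin{equation} \label{derivative}
v_p(\phi'(\alpha)) = 1 \qquad \text{for all } \alpha \in \m.
\end{equation}
Both $u$ and $v$ map $\m$ bijectively onto $1 + \m$.

Consider the profinite group of differential forms
$$
\Omega = \Big\{ \sum_{j \geq 1} w_j x^j \, \frac{dx}{x} \; : \; w_j \in \eta k \text{ and } w_{pj} = w_j^p \text{ for all } j \Big\}.
$$
The map $\dlog : F \mapsto dF/F$ identifies $\Omega$ with the $\kappa$-eigenspace of $1 + x\widetilde{k}[[x]]$ modulo $p$th powers. To see this, note that the kernel of $\dlog$ consists of the $p$th powers, that every $F$ is a convergent product of factors $1 - tx^i$, and that $\dlog(1-tx^i) = -i\sum_{l \geq 1} t^lx^{il}\,dx/x$. Invertible series over $k$ act on $\Omega$ by pullback. Put $G_0 = x$, and for $j \geq 0$ define
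$$
G_{j+1} = g \circ g^\sigma \circ \cdots \circ g^{\sigma^{j}}, \qquad \omega_j = \dlog\big(\overline{u}^{\,\sigma^j} \circ G_j^{-1}\big) \in \Omega.
$$
Let $\Sigma$ be the closed subgroup of $\Omega$ generated by all the $\omega_j$.

The next theorem allows a branch to be perturbed slightly, which we will need in Section \ref{rational}.

\begin{theorem} \label{criterion}
Suppose that $\Sigma$ is open in $\Omega$. Let $K$ be a finite totally ramified extension of $K_\phi$, and let $\alpha_0$ be a uniformizer of $K$. For each $n \geq 0$ choose $\beta_n \in \m$ with $\phi(\beta_n) = \alpha_n$, and choose $\alpha_{n+1} \in K(\beta_n)$ with $\alpha_{n+1} \equiv \beta_n \pmod p$. Then $K(\alpha_1,\alpha_2,\ldots)$ is APF over $K$, and its Galois closure is $K(p)$. In particular,
$$
K(\Lambda(\phi,\alpha_0)) = K(p).
$$
\end{theorem}

\begin{proof}
By \eqref{uv}, the element $\alpha \in \m$ with $v(\alpha) = \zeta_p$ is a root of $\phi$, so it lies in $K$. Hence $\zeta_p \in K\widetilde{W}$. Conversely, $(\zeta_p - 1)/\alpha$ has residue $\eta$. Therefore $K(\zeta_p) = K\widetilde{W}$ is unramified over $K$ with group $\Delta$, and $\kappa$ is the cyclotomic character.

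Put $L_n = K(\alpha_n)$, and suppose inductively that $L_n/K$ is totally ramified with uniformizer $\alpha_n$. The Weierstrass polynomial of $\phi(x) - \alpha_n$ is Eisenstein of degree $p$ over $L_n$. So $K(\beta_n)$ is totally ramified of degree $p$ over $L_n$, with uniformizer $\beta_n$. Since $v_p(\beta_n) < 1$, the element $\alpha_{n+1}$ is also a uniformizer, and $L_{n+1} = K(\beta_n)$.

Let $\gamma_n = u(\alpha_n)$. Then $\gamma_n - 1$ is a uniformizer of $\widetilde{L}_n$, and $v(\beta_n)^p = \gamma_n$ gives $\widetilde{L}_{n+1} = \widetilde{L}_n(\gamma_n^{1/p})$. By \eqref{uv} the class of $\gamma_n$ lies in the $\kappa$-eigenspace, so $\widetilde{L}_{n+1}$ is abelian over $L_n$. Thus $(L_n)$ is a Kummer tower.

We now compute modulo a uniformizer $\pi$ of $K$. We have $\alpha_{n+i} \equiv g(\alpha_{n+i+1}^p)$, and raising this to the power $p^i$ gives
$$
\alpha_{n+i}^{p^i} \equiv g^{\sigma^i}\big(\alpha_{n+i+1}^{p^{i+1}}\big).
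$$
Hence $\alpha_n \equiv G_j(\alpha_{n+j}^{p^j})$ for all $j \geq 0$. By \eqref{norms},
\begin{equation} \label{normformula}
N_{n+j/n}(\gamma_{n+j}) \equiv \gamma_{n+j}^{p^j} \equiv \overline{u}^{\,\sigma^j}\big(\alpha_{n+j}^{p^j}\big) \equiv \big(\overline{u}^{\,\sigma^j} \circ G_j^{-1}\big)(\alpha_n).
\end{equation}
Evaluation at $\alpha_n$ is a $\Delta$-equivariant surjection from $\widetilde{k}[[x]]$ to the integers of $\widetilde{L}_n$ modulo $\pi$. It induces a continuous surjection $\Omega \to U(L_n)/T_n$, and by \eqref{normformula} the image of $\Sigma$ is $S_nT_n/T_n$. Therefore $[U(L_n) : S_nT_n] \leq [\Omega : \Sigma]$ for all $n$, and Theorem \ref{closure} applies.

For the last assertion, take $\alpha_{n+1} = \beta_n$. Every element of $\Lambda(\phi,\alpha_0)$ lies on such a branch, and $K(\Lambda(\phi,\alpha_0))$ is Galois over $K$.
\end{proof}

\begin{remark}
For $\phi = (1+x)^p - 1$ we have $g = x$ and $u = 1+x$. All the $\omega_j$ coincide, and $\Sigma$ has order $p$. The ramification breaks found in the proof of Theorem \ref{closure} are nevertheless the same for this series as for those in Theorem \ref{criterion}. So the breaks of a branch do not detect the size of its Galois closure.
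\end{remark}

\subsection{Series that satisfy the criterion} \label{verify}

We have $G_{j+f} = G_f \circ G_j$, and $\sigma^f \in \Delta$ acts on $\Omega$ by a scalar in $\F_p^\times$. So $\omega_{j+f}$ is a non-zero multiple of $(G_f^{-1})^*\omega_j$. A closed subsemigroup of a profinite group is a subgroup, and therefore
\begin{equation} \label{stable}
\text{$\Sigma$ is stable under the closed group generated by $G_f$.}
\end{equation}

Let $m$ divide $p-1$. Then $\Omega$ is the direct sum of the subgroups $\Omega_i$, for $i \in \Z/m\Z$, of forms whose exponents $j$ are all congruent to $i$. We call a series
$$
G = x(1 + a_1x^m + a_2x^{2m} + \cdots) \in xk[[x^m]]
$$
\emph{non-degenerate} if $p$ is odd, $a_1 \neq 0$, and $2a_2 \neq (m+1)a_1^2$, or if $p = 2$, $a_1 = 0$, and $a_2 \neq 0$. For odd $p$, the last condition is the non-vanishing of the iterative residue, which appears in the work of Lindahl and Rivera-Letelier on minimally ramified series \cite{LRL}.

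\begin{lemma} \label{forms}
Let $G$ be non-degenerate, and let $\Sigma'$ be a closed subgroup of $\Omega$ stable under $G^*$.
\begin{enumerate}
\item If $m = 1$ and every element of $\eta k$ occurs as the coefficient $w_1$ of a form in $\Sigma'$, then $\Sigma' = \Omega$.
\item If $k = \F_p$, then $G^*$ fixes at most $p$ elements of $\Omega_i$. If $\Sigma'$ contains any other element of $\Omega_i$, then it contains an open subgroup of $\Omega_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\omega \in \Omega_i$ have leading term $w_jx^j\,dx/x$. The relations defining $\Omega$ show that $p \nmid j$. Let $j'$ be the least integer greater than $j$ that is congruent to $j$ modulo $m$ and prime to $p$. We claim that $G^*\omega - \omega$ has leading term
\begin{equation} \label{leading}
t_j w_j x^{j'}\,dx/x,
\end{equation}
with $t_j \in k^\times$ independent of $\omega$, except possibly when $p$ is odd, $m = p-1$, and $j=1$.

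Differentiating $G^j/j$, with the coefficients of $G$ treated as indeterminates over $\Z$, we find that $G^*(x^j\,dx/x)$ equals
$$
\Big(x^j + (j+m)a_1x^{j+m} + (j+2m)\big(a_2 + \tfrac{j-1}{2}a_1^2\big)x^{j+2m} + \cdots\Big)\frac{dx}{x}.
$$
If $p = 2$, this gives \eqref{leading} with $j' = j+2$ and $t_j = a_2$. If $p$ is odd and $p \nmid j+m$, it gives \eqref{leading} with $j' = j+m$ and $t_j = (j+m)a_1$. Suppose that $p$ is odd and $p \mid j+m$, so that $j' = j+2m$. Outside the excepted case we have $(j+m)/p < j$, and so $w_{j+m} = w_{(j+m)/p}^p = 0$. We then obtain \eqref{leading} with $t_j = m(a_2 - \frac{m+1}{2}a_1^2)$. This proves the claim.

In (1) the excepted case does not occur. Applying $G^*-1$ repeatedly, we see that every leading term of an element of $\Omega$ is the leading term of an element of $\Sigma'$. Since $\Sigma'$ is closed, it equals $\Omega$.

In (2), the claim shows that a non-zero fixed form has $j = 1$. So a fixed form is determined by $w_1 \in \eta\F_p$. If $\omega \in \Sigma' \cap \Omega_i$ is not fixed, then $G^*\omega - \omega$ has leading exponent greater than $1$. The forms $(G^*-1)^l\omega$ then have as leading exponents all sufficiently large integers that are prime to $p$ and congruent to $i$. Because the coefficients lie in the one-dimensional $\F_p$-space $\eta\F_p$, these forms topologically generate an open subgroup of $\Omega_i$.
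\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $k = \F_p$ and $G_f = g$. The set $\Lambda(\phi,0)$ is the union of $\{0\}$ and the sets $\Lambda(\phi,\alpha)$, where $\alpha$ runs over the non-zero roots of $\phi$ in $\m$. These roots are uniformizers of $K_\phi$. By Theorem \ref{criterion}, the desired equality holds whenever $\Sigma$ is open.

In case (1), the series $g$ is non-degenerate with $m=1$, and $\omega_0$ has $w_1 = \eta^p \neq 0$. So $\Sigma = \Omega$ by \eqref{stable} and Lemma \ref{forms}(1). This applies to $\phi_0$, for which we may take $\eta = 1$. Then $\zeta_p \in K_{\phi_0}$, and so $K_{\phi_0} = \Q_p(\zeta_p)$.

We turn to (2). Let $\mathcal{A}$ be the compact group of invertible series in $x\Z_p[[x]]$. For $h_1, h_2 \in \mathcal{A}$, the map $\phi \mapsto h_1 \circ \phi \circ h_2$ permutes the series with inseparable reduction and preserves $\X$. It multiplies the $n$th coefficient by a unit and adds a function of the earlier coefficients, so it preserves Haar measure. By Fubini's theorem, it is enough to fix $\phi_1 \in \X$ and show that $\phi = h_1 \circ \phi_1 \circ h_2$ has $\Sigma$ open with probability at least $(1-1/p)^2$, when $h_1$ and $h_2$ are independent and uniformly distributed in $\mathcal{A}$.

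If $g_1, u_1, v_1$ belong to $\phi_1$, then for $\phi$ we may take
$$
g = \overline{h}_1 \circ g_1 \circ \overline{h}_2, \qquad u = u_1 \circ h_1^{-1}, \qquad v = v_1 \circ h_2.
$$
This multiplies $\eta$ by an element of $\F_p^\times$, so $\Omega$ is unchanged. The series $g$ and $\overline{h}_1$ are independent and uniformly distributed among invertible series over $\F_p$.

Let $\lambda = g'(0)$ have order $m$. Conjugating $g$ by $x + tx^n$ changes its $n$th coefficient by $t(\lambda^n - \lambda)$ and leaves the earlier ones alone. We may thus remove in turn all terms of degree $n \not\equiv 1 \pmod m$, which conjugates $g$ to $\lambda G$ with
$$
G = x(1 + a_1x^m + a_2x^{2m} + \cdots) \in x\F_p[[x^m]].
$$
Each remaining coefficient of $\lambda G$ is the corresponding coefficient of $g$ plus a function of the earlier ones. Given $\lambda$, the pair $(a_1,a_2)$ is therefore uniformly distributed in $\F_p^2$. So $G$ is non-degenerate with probability $(1-1/p)^2$.

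Fix $g$ for which this happens, and work in the new coordinate. The $p^l$th iterates of $\lambda G$ converge to $\lambda x$, so by \eqref{stable} the group $\Sigma$ is stable under both $\lambda x$ and $G$. The $\Omega_i$ are the eigenspaces of $\lambda x$, and so $\Sigma$ contains the component of $\omega_0$ in each $\Omega_i$. By Lemma \ref{forms}(2), $\Sigma$ is open unless one of these components lies in a certain finite set.

This last event has probability zero. Indeed, $\omega_0 = h^*\dlog \overline{u}_1$, where $h$ is a uniformly distributed invertible series over $\F_p$. The coefficient $w_j$ of $\omega_0$ is $j\,\overline{u}_1'(0)$ times the $j$th coefficient of $h$, plus a function of the earlier coefficients of $h$. For $j > 1$ prime to $p$, it is thus uniformly distributed in $\eta\F_p$ given those coefficients. Each class modulo $m$ contains infinitely many such $j$, so each component of $\omega_0$ takes any given value with probability zero.
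\end{proof}

\begin{proof}[Proof of Theorem \ref{mainall}]
Let $\Tr$ be the trace from $k$ to $\F_p$. Choose $\eta \in k$ whose conjugates form a basis of $k$ over $\F_p$. Choose $c_2 \in k$ with $\Tr(c_2) = 1$ if $p$ is odd, and take $c_2 = 0$ if $p = 2$. Then choose $c_3 \in k$ with $\Tr(c_3 - c_2^2) = 1$. Using the same letters for Teichm\"uller lifts, put
\begin{equation} \label{phik}
\phi_k(x) = p\eta^{1-p}x + x^p + c_2x^{2p} + c_3x^{3p}.
\end{equation}
For this series $\widetilde{k} = k$, so $K_{\phi_k} = W[1/p](\zeta_p)$, and every $K$ in the theorem is totally ramified over $K_{\phi_k}$.

On series $x + a_1x^2 + a_2x^3 + \cdots$, the quantities $a_1$ and $a_2 - a_1^2$ are additive under composition. For $G_f$ they are therefore $\Tr(c_2)$ and $\Tr(c_3 - c_2^2)$, and so $G_f$ is non-degenerate with $m = 1$. The coefficient $w_1$ of $\omega_j$ is $\eta^{p^{j+1}}$, and these elements span $k$ over $\F_p$. By \eqref{stable} and Lemma \ref{forms}(1) we have $\Sigma = \Omega$, and Theorem \ref{criterion} gives the first assertion.

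For the second, let $L$ be a finite Galois extension of $\Q_p$. For a suitable $k$, the maximal tame subextension of $L$ lies in $K = W[1/p](b)$, where $b^{\#k-1} = -p$. Then $LK/K$ is a $p$-extension, so $L \subseteq K(p)$. The field $K$ has uniformizer $b$, and it contains $(-p)^{1/(p-1)}$ and hence $\zeta_p$. So the first assertion applies.
\end{proof}

\section{Some rational functions whose iterated extensions contain $K(p)$} \label{rational}

In this section we apply Theorem \ref{criterion} to rational functions. Throughout, $K = \Q_p(\zeta_p)$. We start with polynomials in $x^p$.

\begin{corollary} \label{polys}
Let $p$ be odd, and let $\phi(x) = \psi(x^p)$ with $\psi \in \Z_p[x]$. Suppose that $a \in \F_p^\times$ satisfies
$$
\overline{\psi}(a + x) = a + x + c_2x^2 + c_3x^3 + \cdots, \qquad c_2 \neq 0, \quad c_3 \neq c_2^2.
$$
Let $b = \phi(A)$, where $A \in \Z_p$ is any lift of $a$. Then $\Q_p(\phi^{-\infty}(b))$ contains $K(p)$ and is branch-APF over $K$. For every $u>1$, the group $\Gal(K(\phi^{-\infty}(b))/K)^u$ has infinite index in the wild inertia group.
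\end{corollary}

\begin{proof}
By Hensel's lemma, $\phi$ has a fixed point $z \in \Z_p$ lifting $a$. The polynomial $\phi(z+x) - z$ has linear coefficient $pz^{p-1}\psi'(z^p)$, of valuation one. So it lies in $\X$ and satisfies the hypothesis of Theorem \ref{main}(1), under which we proved that $\Sigma = \Omega$. Its roots in $\m$ are the elements $(\zeta_p^i - 1)z$, and these generate $K$.

Now $\zeta_pA$ is a preimage of $b$, and $\alpha_0 = \zeta_pA - z$ is a uniformizer of $K$. Applying Theorem \ref{criterion} to $\phi(z+x) - z$ and $\alpha_0$ gives the first two assertions.

By Herbrand's theorem, it is enough to prove the last assertion for the quotient $\Gal(K(p)/K)$. Let $L/K$ be unramified of degree $p^l$. Local class field theory provides an abelian $p$-extension of $L$ whose inertia group is $(1+\m_L)/(1+\m_L^2)$ and whose upper ramification groups are trivial for $u > 1$. This extension lies in $K(p)$, and $G_L^u = G_K^u$ for $u \geq 0$. So the index in question is at least $p^{p^l}$ for every $l$.
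\end{proof}

\begin{example}[Unicritical polynomials]
Let $p$ be odd and $\phi(x) = x^{2p} + c$, where $c \in \Z_p$ and $c \equiv 1/4 \pmod p$. Taking $a = 1/2$ gives $\overline{\psi}(a+x) = a + x + x^2$, so Corollary \ref{polys} applies. For instance, the iterated preimages of $2$ under $x^6+1$ generate an extension of $\Q_3$ that contains every $3$-extension of $\Q_3(\zeta_3)$. These maps belong to the family studied in \cite{AHPW}.
\end{example}

\begin{proof}[Proof of Theorem \ref{mainpcf}]
The finite critical values of $\phi(x) = (1-x^p)^m$ are $0$ and $1$, and $\phi$ interchanges them. So $\phi$ is PCF. We apply Corollary \ref{polys} with $\psi(x) = (1-x)^m$ and $A \in \Z$. Suppose that $a \in \F_p \setminus \{0,1\}$ satisfies
\begin{equation} \label{am}
(1-a)^m = a \qquad \text{and} \qquad ma = a-1.
\end{equation}
Then $p \nmid m$, and with $s = 1/(a-1)$ we have $\overline{\psi}(a+x) = a(1+sx)^m$ and $ams = 1$. Hence
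$$
c_2 = \frac{m-1}{2}\,s \qquad \text{and} \qquad c_2^2 - c_3 = \frac{m^2-1}{12}\,s^2,
$$
where both fractions are $p$-integral.

For $p = 3$, take $a = A = -1$ and $m = 5$, so that $b = 32$. For $p \geq 5$ there are at least two primitive roots modulo $p$, so we may choose $a \neq 1/2$ such that $1-a$ is a primitive root. The conditions \eqref{am} then prescribe $m$ modulo $p-1$ and modulo $p$, and we choose $m \geq 2$ satisfying both. Since $m \equiv 1 - 1/a \not\equiv \pm 1 \pmod p$, both displayed quantities are non-zero.
\end{proof}

\begin{remark}
For these $\phi$ and $b$, the extension $\Q(\phi^{-\infty}(b))$ of $\Q$ is ramified at only finitely many primes \cite{AHM}. It is thus an explicit finitely ramified extension whose completion at $p$ contains $K(p)$. The existence of finitely ramified extensions of $\Q$ whose completions contain all of $\overline{\Q}_p$ was proved by Chenevier and Clozel \cite{CC}, using automorphic forms.
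\end{remark}

To remove the restriction on the basepoint, we perturb $\phi_0$ so that a suitable branch lies in the Julia set. We use two results of Hsia \cite{Hsia} about a rational function $\phi \in \C_p(x)$ of degree at least two. First, every point of the Julia set of $\phi$ in $\mathbb{P}^1(\C_p)$ lies in the closure of the periodic points. Second, the forward images of any neighborhood of such a point together omit at most one point of $\mathbb{P}^1(\C_p)$. The latter implies that the Julia set lies in the closure of $\phi^{-\infty}(b)$ for every non-exceptional $b$.

\begin{proof}[Proof of Theorem \ref{mainopen}]
Let $Y = \{x \in \C_p : 0 < v_p(x) \leq 1\}$. We consider the $\phi \in \Q_p(x)$ of degree $d$ such that
\begin{enumerate}
\item $\phi$ has no poles in $Y$, and $v_p(\phi(x) - \phi_0(x)) \geq 4$ for all $x \in Y$;
\item $\phi$ has a repelling fixed point $z \in p^4\Z_p$.
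\end{enumerate}
One such map is
$$
\phi(x) = \phi_0(x) + p^9x^{d-1} + \frac{p^9}{x - p^4}.
$$
Indeed, it has degree $d$, and (1) holds because $v_p(x - p^4) \leq 1$ on $Y$. Substituting $x = p^4 + p^5y$ turns $(\phi(x) - x)/p^4$ into $1/y - 1$ plus an element of $p\Z_p[y]$. So there is a fixed point $z$ with $y \in 1 + p\Z_p$, and $v_p(\phi'(z)) = -1$.

A small change in the coefficients of the numerator and denominator preserves (1), because the denominator is bounded away from zero on $Y$. It preserves (2) by Hensel's lemma. So (1) and (2) hold on a non-empty open set. Let $\phi$ be any map satisfying them.

Suppose that $L$ is a finite extension of $\Q_p$, that $\beta \in L \cap Y$, and that $\alpha \in L$ satisfies $\alpha \equiv \phi_0(\beta) \pmod{p^4}$. We claim that
\begin{equation} \label{lift}
\text{$\phi(\beta') = \alpha$ for some $\beta' \in L$ with $\beta' \equiv \beta \pmod{p^3}$.}
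\end{equation}
By (1) and the maximum principle, $(\phi - \phi_0)(\beta + p^2y)$ is a power series in $y$ that converges on the closed unit disc and has coefficients in $p^4\O_L$. Hence
$$
\frac{\phi(\beta + p^2y) - \alpha}{p^3} \equiv \frac{\phi_0'(\beta)}{p}\,y \pmod p.
$$
By \eqref{derivative} the coefficient on the right is a unit. Hensel's lemma gives a root $y \in p\O_L$ of the left side, proving \eqref{lift}.

Apply \eqref{lift} with $L = K$, with $\alpha = z$, and with $\beta$ a non-zero root of $\phi_0$ in $\m$. We obtain a uniformizer $\alpha_0$ of $K$ with $\phi(\alpha_0) = z$. Given $\alpha_n \in Y$, choose $\beta_n \in \m$ with $\phi_0(\beta_n) = \alpha_n$. Then $v_p(\beta_n) = v_p(\alpha_n)/p$, and \eqref{lift} provides $\alpha_{n+1} \in K(\beta_n) \cap Y$ with $\phi(\alpha_{n+1}) = \alpha_n$ and $\alpha_{n+1} \equiv \beta_n \pmod{p^3}$. Theorem \ref{criterion}, applied to $\phi_0$, shows that any Galois extension of $\Q_p$ containing all the $\alpha_n$ contains $K(p)$.

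Each $\alpha_n$ is an iterated preimage of the repelling fixed point $z$, so it lies in the Julia set of $\phi$. Let $P$ be either the set of periodic points of $\phi$, or the set $\phi^{-\infty}(b)$ for a non-exceptional $b \in \mathbb{P}^1(\Q_p)$. By Hsia's results, $\alpha_n$ lies in the closure of $P$, and Krasner's lemma gives $\alpha_n \in \Q_p(P)$. Since $\Q_p(P)$ is Galois over $\Q_p$, it contains $K(p)$.
\end{proof}

\end{document}
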